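\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dt}{\partial_t}
\newcommand{\err}{\mathrm{err}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\title[Asymptotics for a fifth-order mKdV-type equation]
{A short proof of the long-time asymptotics for a fifth-order
modified KdV-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Okamoto's theorem on global existence, modified
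scattering, and self-similar asymptotics for small solutions of a fifth-order
modified KdV-type equation, with the same hypotheses and the same $L^\infty$
and $L^2$ error bounds. The solution is not decomposed in frequency. We read
off its amplitude pointwise from $u$ and $\dx u$, and we bound the errors in
the oscillatory and decaying regions by maximal functions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small real-valued solutions of the Cauchy problem
\begin{equation}\label{eq}
\begin{aligned}
&\dt u-\tfrac15\dx^5u=\dx N(u),\qquad u(0,x)=u_0(x),\\
&N(u):=\alpha(2u^2u_{xx}+3uu_x^2)+\beta u^5,
\end{aligned}
\end{equation}
where $t,x\in\R$ and $\alpha,\beta$ are real constants.

The local theory in unweighted Sobolev spaces is known. Kwon \cite{Kwo}
solved cubic equations of this type in $H^s(\R)$ for $s\ge\frac34$.
Gr\"unrock \cite{Gru} treated all odd orders with general coefficients, which
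includes \eqref{eq}.

For the third-order modified Korteweg--de Vries (mKdV) equation, the
long-time behavior was found by inverse scattering in \cite{DZ}; for the
integrable fifth-order equation see \cite{LCG,WM}. Proofs for mKdV that avoid
integrability are due to Hayashi and Naumkin \cite{HN99,HN01,HN16}, to
Germain, Pusateri, and Rousset \cite{GPR}, and to Harrop-Griffiths \cite{HG},
who used the wave packet method of Ifrim and Tataru \cite{IT15,IT22}. (We
have not been able to consult the further paper \cite{HNs} on the third-order
equation.) Okamoto \cite{O} adapted the argument of \cite{HG} to \eqref{eq}.
The later papers \cite{O2}, by the same method, and \cite{Wan}, by space-time
resonances, deal with pure power nonlinearities. For $\alpha\ne0$, the proof
in \cite{O} is the only one that we know.

The linear flow suggests the form of the result. Throughout, we write
\[
y:=t^{-\frac15}x,\qquad \phi(y):=-\tfrac45|y|^{\frac54}+\tfrac\pi4 .
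\]
The frequency $\xi$ travels along the ray $x=-t\xi^4$. A localized linear
wave is therefore small for $y\gg1$, and for $y\ll-1$ it oscillates with
phase $\phi$ and size $t^{-1/5}|y|^{-3/8}$. For such a wave, $uu_{xxx}$ and
$u_xu_{xx}$ have size $t^{-1}$, which is just not integrable in time. This
leads to a logarithmic rotation of the amplitude.

\begin{thm}[Okamoto {\cite[Theorem 1.1]{O}}]\label{thm}
Let $\eps>0$ be sufficiently small, and let $u_0$ be real-valued with
\[
\|u_0\|_{H^{2,1}}:=\|u_0\|_{H^2}+\|xu_0\|_{L^2}\le\eps .
\]
Then \eqref{eq} has exactly one solution with
$e^{-\frac15t\dx^5}u\in C(\R;H^{2,1})$. For $t\ge1$, it satisfies
\begin{equation}\label{decay}
|\dx^ku(t,x)|\lesssim\eps t^{-\frac{k+1}5}\lr{y}^{\frac k4-\frac38},
\qquad k=0,1,2,3,
\end{equation}
and has the following behavior.

\smallskip\noindent
{\rm(i) Decaying region.} We have
\[
t^{\frac15}\|\lr{y}^{\frac78}u\|_{L^\infty_x(\R_+)}
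+t^{\frac1{10}}\|\lr{y}u\|_{L^2_x(\R_+)}\lesssim\eps .
\]

\noindent
{\rm(ii) Self-similar region.} Put $\rho:=\frac15(\frac1{10}-\eps)$. The
equation $Q''''+yQ+5N(Q)=0$ has a solution with
$\|Q\|_{L^\infty}\lesssim\eps$ such that, for every $K\ge1$,
\begin{align*}
\|u-t^{-\frac15}Q(y)\|_{L^\infty_x(|y|\le Kt^{4\rho})}
&\lesssim_K\eps t^{-\frac15-\frac72\rho}
=\eps t^{-\frac7{10}(\frac{27}{70}-\eps)},\\
\|u-t^{-\frac15}Q(y)\|_{L^2_x(|y|\le Kt^{4\rho})}
&\lesssim_K\eps t^{-\frac1{10}-4\rho}
=\eps t^{-\frac45(\frac9{40}-\eps)} .
\end{align*}

\noindent
{\rm(iii) Oscillatory region.} There is a unique $W\in L^\infty(\R)$, with
$W(-\xi)=\overline{W(\xi)}$ and $\|W\|_{L^\infty}\lesssim\eps$, for which the
following holds. Set
\[
W_t(\xi):=W(\xi)e^{-\frac34i\alpha|W(\xi)|^2\log(t\xi^5)}\qquad(\xi>0).
\]
Then, for $x<0$ and $\xi>0$,
\begin{align*}
u(t,x)&=t^{-\frac15}|y|^{-\frac38}
\Re\big\{W_t(t^{-\frac14}|x|^{\frac14})e^{i\phi(y)}\big\}+\err_x,\\
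\wh u(t,\xi)&=W_t(\xi)e^{\frac15it\xi^5}+\err_\xi,
\end{align*}
where
\begin{align*}
t^{\frac15}\||y|^{\frac9{16}}\err_x\|_{L^\infty_x(\R_-)}
+t^{\frac1{10}}\||y|^{\frac38}\err_x\|_{L^2_x(\R_-)}&\lesssim\eps,\\
\|(t^{\frac15}\xi)^{\frac34}\err_\xi\|_{L^\infty_\xi(\R_+)}
+t^{\frac1{10}}\|(t^{\frac15}\xi)^{\frac32}\err_\xi\|_{L^2_\xi(\R_+)}
&\lesssim\eps .
\end{align*}
\end{thm}

In \cite{O}, the bounds in (i) and (iii) are stated on the subsets
$|y|\gtrsim t^{4\rho}$ and $t^{1/5}|\xi|\gtrsim t^\rho$. Negative frequencies
are covered by $\wh u(t,-\xi)=\overline{\wh u(t,\xi)}$, and negative times by
the symmetry $(t,x)\mapsto(-t,-x)$. The proof also gives
\begin{equation}\label{extra}
\sup_{t\in\R}\|u(t)\|_{H^{3/2}}+\|\lr{\xi}^{\frac32}W\|_{L^2}\lesssim\eps .
\end{equation}
Thus $W\in L^2$ for every $\alpha$, which is asserted in \cite{O} only for
$\alpha=0$. We do not discuss \cite[Theorem 1.2]{O}, a variant for $\alpha=0$
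and rougher data.

Let us describe the argument. We use the operators
\[
\Lc:=\dt-\tfrac15\dx^5,\qquad
\J:=x+t\dx^4=e^{\frac15t\dx^5}xe^{-\frac15t\dx^5},\qquad
\Lambda u:=\J u+5tN(u).
\]
For a solution of \eqref{eq},
\begin{equation}\label{scal}
\dx\Lambda u=(5t\dt+x\dx+1)u .
\end{equation}
The only result on \eqref{eq} that we quote is unweighted local
well-posedness, stated in \S\ref{S:lwp}. In \S\ref{S:energy}, a single energy
inequality gives the estimate for $\Lambda u$, uniqueness, and continuity in
the weighted space. No new multilinear estimate is required.

The main simplification is in \S\S\ref{S:decay}--\ref{S:avg}. The proof in
\cite{O} splits $u$ into dyadic frequencies, splits each piece into
hyperbolic and elliptic parts, and sums their estimates and tails separately
in $L^2$ and $L^\infty$. We instead freeze the coefficient $x$ in $\J$ at the
point under consideration and invert the elliptic factor of the resulting
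constant-coefficient operator. This bounds $xu$ for $x>0$, and
$u_{xx}+|x/t|^{1/2}u$ for $x<0$, in terms of the maximal function of $\J u$.
The first bound is (i). The second says that $u$ is an approximate harmonic
oscillator in $x$, so that $u$ and $N(u)$ are trigonometric polynomials in
$\phi$ with slowly varying coefficients. Averaging the Fourier profile over a
short interval extracts the first harmonic. This one computation gives both
the asymptotic equation and the passage between $x$ and $\xi$, in $L^2$ and
$L^\infty$ at once.

In \S\ref{S:proof} we integrate the asymptotic equation. Its $L^2$ error
bound controls the $H^{3/2}$ norm, which suffices to continue the solution.
Hence the modified $H^2$ energy of \cite{O} is not needed, nor is any other
energy estimate for the Sobolev norms of $u$. Part (ii) follows from an
interpolation inequality on an interval.

Several ingredients come from earlier work. The use of $\Lambda u$ goes back
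to Hayashi and Naumkin \cite{HN99,HN01}. The cancellation in its energy
estimate for this nonlinearity is Okamoto's, and identity \eqref{V} below is
also the starting point for the self-similar region in \cite{HG,O}. Lemma
\ref{lem:disp} and the bootstrap norm are of the standard kind used in
\cite{HN99,GPR,Wan}. A factorization of $\J$ is applied to dyadic pieces in
\cite{HG,O}, and our amplitude is the classical Pr\"ufer variable. By
Plancherel's theorem, averaging the profile is a form of Ifrim and Tataru's
testing by wave packets, at the same scale. Defining it on the Fourier side
spares us the construction of an approximate solution. The rescaling in
\S\ref{S:avg} is the Schr\"odinger approximation used in \cite{CCT,Kwo}.

We close the introduction with notation. We write $\lr{x}=(1+x^2)^{1/2}$,
$H^\infty=\bigcap_kH^k$, and
$\F F(\xi)=\wh F(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}F(x)\,dx$. Implicit
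constants depend only on $\alpha$, $\beta$, and any indicated parameters. Let
$M$ be the Hardy--Littlewood maximal operator. It is bounded on $L^2(\R)$
\cite[Chapter I]{Ste}, and for every $\delta>0$,
\begin{equation}\label{max}
\int_\R\lr{z}^{-2}|F(x+\delta z)|\,dz
\lesssim\min\big(MF(x),\ \delta^{-\frac12}\|F\|_{L^2}\big).
\end{equation}
The first bound follows by summing over the sets $\lr z\sim2^j$, and the
second is the Cauchy--Schwarz inequality.

\section{Local well-posedness}\label{S:lwp}

The map $N\colon H^2\to L^2$ is continuous, and
$\|N(u)\|_{L^2}\lesssim\|u\|_{H^2}^3+\|u\|_{H^2}^5$. Thus \eqref{eq} makes
sense for $u\in C(I;H^2)$, where $I$ is a time interval, and is equivalent to
Duhamel's formula.

The next statement is the case $j=r=2$ of \cite[Theorem 1]{Gru}. That theorem
allows arbitrary coefficients in the cubic and quintic terms, and its
lifespan depends only on the $H^{3/4}$ norm. See also
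\cite[Theorem 1.1]{Kwo}.

\begin{prop}[Gr\"unrock]\label{prop:lwp}
There is $\tau>0$ with the following property. If $s\ge\frac34$ and
$u_0\in H^s$ is real with $\|u_0\|_{H^{3/4}}<1$, then \eqref{eq} has a real
solution $u\in C([-\tau,\tau];H^s)$, independent of $s$. The map
$u_0\mapsto u$ is locally Lipschitz from $H^s$ to $C([-\tau,\tau];H^s)$.
\end{prop}

We need the equation for $\Lambda u$ only for smooth solutions. The
linearization of $N$ is
\[
N'(u)v=\alpha\big(2u^2v_{xx}+6uu_xv_x+(4uu_{xx}+3u_x^2)v\big)+5\beta u^4v .
\]

\begin{lem}\label{lem:smooth}
Let $u\in C(I;H^\infty)$ be a solution on a compact interval $I$, and let
$u(t_0)$ be a Schwartz function for some $t_0\in I$. Then
$\Lambda u\in C^1(I;H^\infty)$ and $\Lc\Lambda u=N'(u)\dx\Lambda u$.
\end{lem}

\begin{proof}
Write $N(u)=bu$ with $b\in C(I;H^\infty)$, and let $\omega=L\tanh(x/L)$,
$L\ge1$. Then
\[
\Lc(\omega u)=\dx(b\,\omega u)-\omega'bu-\tfrac15[\dx^5,\omega]u .
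\]
The last two terms are bounded in each $H^k$ uniformly in $L$. Integration by
parts gives
$|\frac d{dt}\|\omega u\|_{H^k}^2|\lesssim_{k,u}1+\|\omega u\|_{H^k}^2$.
Letting $L\to\infty$, we get $xu\in L^\infty(I;H^k)$ for all $k$. The same
equation with $\omega=x$ then shows that $xu$, and hence $\Lambda u$, lies in
$C^1(I;H^\infty)$. Since $\Lc$ commutes with $\J$,
\[
\Lc\Lambda u=\J\dx N(u)+\Lc(5tN(u))=(5t\dt+x\dx+5)N(u).
\]
Differentiating $N(\mu u(\mu^5t,\mu x))=\mu^5N(u)(\mu^5t,\mu x)$ at $\mu=1$
and using \eqref{scal}, we see that this equals $N'(u)\dx\Lambda u$.
\end{proof}

\section{Energy estimates}\label{S:energy}

Set $m(u):=\|uu_{xxx}\|_{L^\infty}+\|u_xu_{xx}\|_{L^\infty}
+\|u^3u_x\|_{L^\infty}$.

\begin{lem}\label{lem:energy}
Fix $0<|t|\le T$. Let $u=u(x)$ be real with
$E:=\|u\|_{H^2}+\|\J u\|_{L^2}<\infty$, and let $w\in H^3$ be real. Then
\begin{gather}
m(u)\lesssim_T|t|^{-\frac34}(E^2+E^4),\label{mshort}\\
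\Big|\int_\R w\,N'(u)w_x\,dx\Big|\lesssim m(u)\|w\|_{L^2}^2.\label{form}
\end{gather}
\end{lem}

\begin{proof}
Since $E$ controls the local $H^4$ norms, it suffices to prove \eqref{mshort}
for Schwartz $u$. We have
\[
\int\frac{x^2u^2}{\lr x}\,dx
=\int\frac{xu}{\lr x}\,\J u\,dx
-t\int\Big(\frac{xu}{\lr x}\Big)_{xx}u_{xx}\,dx\lesssim_TE^2 .
\]
As $t\dx^4u=\J u-xu$, it follows that
$\|\lr x^{1/2}u\|_{L^2}+|t|\|\lr x^{-1/2}\dx^4u\|_{L^2}\lesssim_TE$. Let
$n_j$ be the $H^j$ norm of $u$ on a given interval of length one. Then
$n_0n_4\lesssim_TE^2/|t|$ and $n_2\lesssim E$. On that interval, the
Gagliardo--Nirenberg inequality gives
\[
|u||u_{xxx}|\lesssim
n_0^{\frac34}n_2^{\frac14}\cdot n_2^{\frac14}n_4^{\frac34},\qquad
|u_x||u_{xx}|\lesssim
n_0^{\frac14}n_2^{\frac34}\cdot n_2^{\frac34}n_4^{\frac14},\qquad
|u^3u_x|\lesssim n_2^4 .
\]
This proves \eqref{mshort}. Next, with
$q:=\alpha(2uu_{xx}+u_x^2)+5\beta u^4$,
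\[
w\,N'(u)w_x
=\alpha\,\dx\big(2u^2ww_{xx}-u^2w_x^2+2uu_xww_x\big)+q\,ww_x .
\]
The integral is therefore $-\frac12\int q_xw^2dx$, and
$|q_x|\lesssim m(u)$.
\end{proof}

In particular, the solutions in Lemma \ref{lem:smooth} satisfy
\begin{equation}\label{lam}
\Big|\frac d{dt}\|\Lambda u\|_{L^2}^2\Big|
\lesssim m(u)\|\Lambda u\|_{L^2}^2 .
\end{equation}
We call a solution \emph{admissible} on an open interval $I$ if
$u\in C(I;H^2)$ and $\|\J u(t)\|_{L^2}$ is locally bounded on $I$.

\begin{prop}\label{prop:adm}
Two admissible solutions that agree at one time coincide. If $u$ is
admissible and $\|u(t)\|_{H^{3/4}}<1$ on $I$, then
$e^{-\frac15t\dx^5}u\in C(I;H^{2,1})$.
\end{prop}

\begin{proof}
Let $u(t_0)=v(t_0)$, and put
$w(t):=\int_{t_0}^te^{\frac15(t-s)\dx^5}(N(u)-N(v))(s)\,ds$. Then
$w\in C(I;L^2)$ and $w_x=u-v$, so $w(t)\in H^3$. By Lemma \ref{lem:energy},
locally in time and for $t\ne0$,
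\[
\Big|\frac d{dt}\|w\|_{L^2}^2\Big|
=2\Big|\int_0^1\!\!\int_\R w\,N'(su+(1-s)v)w_x\,dx\,ds\Big|
\le C|t|^{-\frac34}\|w\|_{L^2}^2 .
\]
Since $|t|^{-3/4}$ is locally integrable, $w=0$.

For the second claim, it suffices to show that $\Lambda u$ is continuous in
$L^2$ at each $t_0\in I$. It is weakly continuous, being locally bounded in
$L^2$ and continuous as a distribution. Choose real Schwartz data $v_n(t_0)$
with $e^{-\frac15t_0\dx^5}(v_n(t_0)-u(t_0))\to0$ in $H^{2,1}$. The solutions
$v_n$ from Proposition \ref{prop:lwp} converge in
$C([t_0-\tau,t_0+\tau];H^2)$. By \eqref{mshort} and \eqref{lam},
$Y_n:=\|\Lambda v_n\|_{L^2}^2$ satisfies $|Y_n'|\le C|t|^{-3/4}(1+Y_n)^3$.
Hence, near $t_0$ and uniformly in $n$,
\[
Y_n(t)\le Y_n(t_0)+C'|t-t_0|^{\frac14}.
\]
So $\lim v_n$ is admissible near $t_0$, and equals $u$ there. Since
$Y_n(t_0)\to\|\Lambda u(t_0)\|_{L^2}^2$, we obtain
$\limsup_{t\to t_0}\|\Lambda u(t)\|_{L^2}\le\|\Lambda u(t_0)\|_{L^2}$.
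Together with weak continuity, this gives strong continuity.
\end{proof}

\section{Decay estimates}\label{S:decay}

This section and the next concern a single real function $U\in L^2(\R_y)$,
which will later be the solution in self-similar variables. Define the
profile of $F\in L^2$ by $\wt F(\eta):=e^{-i\eta^5/5}\wh F(\eta)$, and set
\begin{equation}\label{defB}
g:=\wt U,\qquad G:=U''''+yU,\qquad B:=\|g\|_{L^\infty}+\|g'\|_{L^2}.
\end{equation}
We assume that $B\le1$. Since $\wt G=ig'$, we have
$\|G\|_{L^2}=\|g'\|_{L^2}$ and $U\in H^4_{\rm loc}$.

\begin{lem}\label{lem:disp}
For $k=0,1,2,3$, we have $|U^{(k)}(y)|\lesssim B\lr y^{\frac k4-\frac38}$.
Consequently,
\begin{equation}\label{mN}
m(U)\lesssim B^2,\qquad |N(U)|\lesssim B^3\lr y^{-\frac58},\qquad
\|N(U)\|_{L^2}\lesssim B^3 .
\end{equation}
\end{lem}

\begin{proof}
By density, we may take $g\in C_0^\infty$ in
\[
U^{(k)}(y)=\frac1{\sqrt{2\pi}}\int_\R
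(i\eta)^ke^{i(y\eta+\eta^5/5)}g(\eta)\,d\eta .
\]
Let $r=\lr y^{1/4}$, and let $p(\eta)=y+\eta^4$ be the derivative of the
phase. For $s\ge1$,
\begin{equation}\label{level}
|\{\eta:|p(\eta)|\le s\}|\lesssim sr^{-3}.
\end{equation}
Indeed, if $s\le|y|/2$, the set consists of at most two intervals, on which
$|p'|\sim r^3$. Otherwise its measure is $O(s^{1/4})$, and $r^4\lesssim s$.

The set $\Omega=\{|p|\le r^{3/2}\}$ lies in $\{|\eta|\le2r\}$, so it
contributes $O(Br^{k-3/2})$. Using \eqref{level} with $s=2^jr^{3/2}$, and
$|p|\ge\eta^4/2$ for $|\eta|\ge2r$, we find
\[
\|\eta^k/p\|_{L^\infty(\Omega^c)}\lesssim r^{k-\frac32},\qquad
\|\eta^k/p\|_{L^2(\Omega^c)}\lesssim r^{k-\frac94}.
\]
The rational function $\eta^k/p$ has a bounded number of intervals of
monotonicity, so its variation on $\Omega^c$ is also $O(r^{k-3/2})$. One
integration by parts on each of the at most three components of $\Omega^c$
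now bounds their contribution by $O(Br^{k-3/2})$.
\end{proof}

The errors in physical space will be controlled by
\[
H(y):=\min\big(MG(y),B\lr y^{\frac18}\big)+B\lr y^{-\frac58},
\]
which satisfies
\begin{equation}\label{H}
\|H\|_{L^2}\lesssim B,\qquad
B\lr y^{-\frac58}\le H(y)\lesssim B\lr y^{\frac18}.
\end{equation}

\begin{lem}\label{lem:ell}
We have
\[
|yU|\lesssim H\quad\text{for }y\ge\tfrac12,\qquad
|y|^{\frac12}\big|U''+|y|^{\frac12}U\big|\lesssim H
\quad\text{for }y\le-\tfrac12 .
\]
\end{lem}

\begin{proof}
Fix $y_0$ with $|y_0|\ge\frac12$, and let $r=|y_0|^{1/4}$. Then
$(\dy^4+y_0)U=G-(y-y_0)U$, and
\[
(\dy^4+y_0)U=
\begin{cases}
(1+r^{-4}\dy^4)\big(r^4U\big),&y_0>0,\\
-(1-r^{-2}\dy^2)\big(r^2(U''+r^2U)\big),&y_0<0.
\end{cases}
\]
The inverses of $1+\partial_z^4$ and $1-\partial_z^2$ are convolutions with
kernels of size $O(e^{-|z|/2})$. In both cases, the quantity to be estimated
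at $y_0$ is therefore at most a constant times
\[
\int e^{-\frac{|z|}2}|G(y_0+z/r)|\,dz
+\frac1r\int e^{-\frac{|z|}2}|z||U(y_0+z/r)|\,dz .
\]
The first term is $O(H(y_0))$ by \eqref{max}. The second is
$O(B\lr{y_0}^{-5/8})$, because Lemma \ref{lem:disp} gives
$|U(y_0+z/r)|\lesssim B\lr{y_0}^{-3/8}\lr z^{3/8}$.
\end{proof}

For $y\le-\frac12$ we now put $r=r(y):=|y|^{1/4}=\phi'(y)$ and define the
amplitude $A$ by
\begin{equation}\label{defA}
Z:=r^{\frac32}U-ir^{\frac12}U',\qquad A:=e^{-i\phi}Z,
\qquad\text{so that}\qquad U=|y|^{-\frac38}\Re(Ae^{i\phi}).
\end{equation}

\begin{lem}\label{lem:amp}
For $y\le-\frac12$, we have $|A|\lesssim B$, $|A'|\lesssim r^{-3/2}H$, and
\[
r^{\frac52}N(U)=-\frac\alpha4\Re\big(3|Z|^2Z+5Z^3\big)+O(B^2H).
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:disp} gives $|A|\lesssim B$ and
\[
e^{i\phi}A'=Z'-irZ=-ir^{\frac12}(U''+r^2U)+O(Br^{-4}).
\]
This is $O(r^{-3/2}H)$ by Lemma \ref{lem:ell} and \eqref{H}. Next, insert
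$U=r^{-3/2}\Re Z$, $U'=-r^{-1/2}\Im Z$, and $U''=-r^2U+O(r^{-2}H)$ into
$N(U)$. Since $r^{5/2}|U|^5\lesssim B^5r^{-5}\lesssim B^2H$, we get
\[
r^{\frac52}N(U)=\alpha\big(-2(\Re Z)^3+3\Re Z\,(\Im Z)^2\big)+O(B^2H),
\]
which is the stated formula.
\end{proof}

\section{Averages of the profile}\label{S:avg}

Fix a real function $\chi\in C_0^\infty((-1,1))$ with $\int\chi=1$. For
$\nu\ge1$, define the average of a function $F(\eta)$ by
\[
[F](\nu):=\int_\R\chi(\zeta)F(\nu+\nu^{-\frac32}\zeta)\,d\zeta .
\]
We measure errors in the norm
\[
\|e\|_{\E}:=\|\nu^{\frac34}e\|_{L^\infty(1,\infty)}
+\|\nu^{\frac32}e\|_{L^2(1,\infty)}.
\]
Each error will be dominated by one of the two functions
\[
d(\nu):=\int_{|\eta-\nu|\le\nu^{-3/2}}|g'(\eta)|\,d\eta,\qquad
h(\nu):=\int_\R\lr z^{-2}H(-\nu^4+\nu^{\frac32}z)\,dz .
\]
By \eqref{max},
\[
d(\nu)\lesssim
\min\big(\nu^{-\frac32}Mg'(\nu),\nu^{-\frac34}\|g'\|_{L^2}\big),\qquad
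h(\nu)\lesssim\min\big(MH(-\nu^4),\nu^{-\frac34}\|H\|_{L^2}\big).
\]
The maximal theorem and \eqref{H} therefore give
\begin{equation}\label{dh}
\|d\|_{\E}\lesssim\|g'\|_{L^2},\qquad \|h\|_{\E}\lesssim B,\qquad
h(\nu)\gtrsim B\nu^{-\frac52}.
\end{equation}

\begin{prop}\label{prop:avg}
For $\nu\ge1$, we have $|[g](\nu)-g(\nu)|\lesssim d(\nu)$ and
\begin{align}
[g](\nu)&=A(-\nu^4)+O(h(\nu)),\label{avgU}\\
\big[\eta\,\wt{N(U)}\big](\nu)
&=-\tfrac34\alpha\,|[g](\nu)|^2\,[g](\nu)+O(B^2h(\nu)).\label{avgN}
\end{align}
\end{prop}

\begin{proof}
The first bound is immediate from $\int\chi=1$. For the others, fix $\nu$ and
write $\sigma=\nu^{-5/2}$, $a=A(-\nu^4)$, and $h=h(\nu)$. Thus
$|a|\lesssim B$ and $B\sigma\lesssim h$. We use the variables $z,\zeta$ given
by
\[
y=-\nu^4+\nu^{\frac32}z=-\nu^4(1-\sigma z),\qquad
\eta=\nu+\nu^{-\frac32}\zeta=\nu(1+\sigma\zeta),
\]
and the phases
\[
\ell(z):=-\tfrac45\nu^5+\sigma^{-1}z,\qquad
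\theta(z):=\ell(z)+\tfrac\pi4-\tfrac18z^2 .
\]

First, we claim that for all $z\in\R$,
\begin{equation}\label{model}
\begin{aligned}
\nu^{\frac32}U(y)&=\Re(ae^{i\theta})+O(\lr z^3h),\\
\nu^{\frac52}N(U)(y)
&=-\tfrac\alpha4\Re\big(3|a|^2ae^{i\theta}+5a^3e^{3i\theta}\big)
+O\big(B^2(\lr z^3h+H(y))\big).
\end{aligned}
\end{equation}
If $\sigma|z|\le\frac12$, then $y\le-\frac12$, and Taylor's formula gives
$\nu/r(y)=1+O(\sigma|z|)$ and $\phi(y)=\theta(z)+O(\sigma|z|^3)$. Integrating
the bound for $A'$ in Lemma \ref{lem:amp}, we find
\[
|A(y)-a|\lesssim\int_{|z'|\le|z|}H(-\nu^4+\nu^{\frac32}z')\,dz'
\le\lr z^2h .
\]
Hence $Z(y)=ae^{i\theta}+O(\lr z^3h)$, and \eqref{model} follows from
\eqref{defA} and Lemma \ref{lem:amp}. If $\sigma|z|>\frac12$, then
$\lr z^3h\gtrsim B\nu^5$, and \eqref{model} holds simply because
$|U|\lesssim B$ and $|N(U)|\lesssim B^3$.

Second, we write the averages as integrals in $z$. The binomial theorem gives
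\[
y\eta+\tfrac15\eta^5=\ell(z)+z\zeta+2\zeta^2+\sigma P(\zeta),\qquad
P(\zeta):=2\zeta^3+\sigma\zeta^4+\tfrac15\sigma^2\zeta^5 .
\]
So for $F\in L^2$ and $j=0,1$,
\begin{equation}\label{pair}
[\eta^j\wt F](\nu)=\int_\R\nu^{j+\frac32}F(y)e^{-i\ell(z)}\psi_j(z)\,dz,
\quad
\psi_j:=\F\big((1+\sigma\zeta)^j\chi e^{-2i\zeta^2-i\sigma P}\big).
\end{equation}
Let $\psi:=\F(\chi e^{-2i\zeta^2})$, a fixed Schwartz function. Since $\chi$
has compact support,
$|\psi_j-\psi|\lesssim\sigma\lr z^{-5}$ and $|\psi_j|\lesssim\lr z^{-5}$.
Moreover,
\begin{equation}\label{harm}
\int_\R e^{in\theta-i\ell}\psi_j\,dz=
\begin{cases}2+O(\sigma),&n=1,\\ O(\sigma),&n=-1,\pm3.\end{cases}
\end{equation}
To see this, replace $\psi_j$ by $\psi$ at the cost of $O(\sigma)$. For
$n=1$, the Fresnel formula $\F(e^{i\pi/4-iz^2/8})=2e^{2i\zeta^2}$ shows that
the integral is $2\int\chi=2$. For the other $n$, its modulus is
$\sqrt{2\pi}\,|\F(e^{-inz^2/8}\psi)((1-n)/\sigma)|$, which is $O(\sigma)$.

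Finally, insert \eqref{model} into \eqref{pair}, with $(F,j)=(U,0)$ and
$(F,j)=(N(U),1)$. By \eqref{harm} and the definition of $h$,
\[
[g](\nu)=a+O(h),\qquad
\big[\eta\,\wt{N(U)}\big](\nu)=-\tfrac34\alpha|a|^2a+O(B^2h).
\]
As $|a|+|[g](\nu)|\lesssim B$, this proves \eqref{avgU} and \eqref{avgN}.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

Let $u$ be a solution with $e^{-\frac15t\dx^5}u\in C([1,T];H^{2,1})$, and set
\[
U(t,y):=t^{\frac15}u(t,t^{\frac15}y),\quad
V(t,y):=(\Lambda u)(t,t^{\frac15}y),\quad
f(t,\xi):=e^{-\frac15it\xi^5}\wh u(t,\xi).
\]
We attach $g$, $G$, $B$, $A$, and $d$ to $U(t)$ as above. Then
$f(t,\xi)=g(t,t^{1/5}\xi)$, $m(u)=t^{-1}m(U)$, and $B(t)$ is continuous. The
definition of $\Lambda u$ and \eqref{scal} become
\begin{equation}\label{V}
V=G+5N(U),\qquad 5t\dt U=\dy V,\qquad
\|V\|_{L^2_y}=t^{-\frac1{10}}\|\Lambda u\|_{L^2_x},
\end{equation}
and \eqref{eq} becomes
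\begin{equation}\label{dtf}
t\dt f(t,\xi)=i\eta\,\wt{N(U)}(t,\eta)\qquad\text{at }\eta=t^{\frac15}\xi .
\end{equation}
For $\xi\ge t^{-1/5}$, define
\[
\gamma(t,\xi):=[g(t)](t^{\frac15}\xi)
=\int_\R\chi(\zeta)f(t,\xi+\lambda\zeta)\,d\zeta,\qquad
\lambda:=t^{-\frac12}\xi^{-\frac32}.
\]
In the variable $\xi=t^{-1/5}\nu$, the error norm is
\[
\|e\|_{\E_t}:=t^{\frac3{20}}\|\xi^{\frac34}e\|_{L^\infty(t^{-1/5},\infty)}
+t^{\frac25}\|\xi^{\frac32}e\|_{L^2(t^{-1/5},\infty)},
\]
and it satisfies
\begin{equation}\label{mono}
\|e\|_{\E_t}\le(t/s)^{\frac3{20}}\|e\|_{\E_s}\qquad\text{for }s\ge t .
\end{equation}

\begin{prop}\label{prop:ode}
If $B(t)\le1$ on $[1,T]$, then
\begin{equation}\label{ode}
t\dt\gamma=-\tfrac34i\alpha|\gamma|^2\gamma+R,
\end{equation}
where $R$ is continuous and
$\|R(t)\|_{\E_t}+\|f(t)-\gamma(t)\|_{\E_t}\lesssim\|G(t)\|_{L^2}+B(t)^3$.
\end{prop}

\begin{proof}
Since $f\in C([1,T];H^1)\cap C^1([1,T];L^2_{\rm loc})$, we may differentiate
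$\gamma$. By \eqref{dtf},
\[
t\dt\gamma=i\big[\eta\,\wt{N(U)}\big](t^{\frac15}\xi)
-\frac\lambda2\int_\R\zeta\chi(\zeta)\,
\partial_\xi f(t,\xi+\lambda\zeta)\,d\zeta .
\]
The last term is $O(d(t^{1/5}\xi))$. Now apply Proposition \ref{prop:avg} and
\eqref{dh}.
\end{proof}

Because $\alpha$ is real, \eqref{ode} implies
\begin{equation}\label{mod}
\big||\gamma(t_2,\xi)|-|\gamma(t_1,\xi)|\big|
\le\int_{t_1}^{t_2}|R(s,\xi)|\frac{ds}s,
\qquad t_2\ge t_1\ge t_\xi:=\max(1,\xi^{-5}).
\end{equation}

\subsection*{Global existence}
We construct a global solution such that, for $t\ge1$,
\begin{equation}\label{global}
B(t)+\|u(t)\|_{H^{3/2}}+t^{-\eps}\|\Lambda u(t)\|_{L^2}\lesssim\eps .
\end{equation}
Suppose first that $u_0$ is a Schwartz function. Proposition \ref{prop:lwp}
gives an $H^\infty$ solution, which continues as long as
$\|u(t)\|_{H^{3/4}}<1$. The Lipschitz bound near the zero solution, applied a
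fixed number of times, shows that $u$ exists on $[0,1]$ with
$\|u(t)\|_{H^2}\lesssim\eps$. On this interval,
$Y:=\|\Lambda u\|_{L^2}^2$ satisfies $Y(0)\le\eps^2$, and \eqref{mshort} and
\eqref{lam} give $|Y'|\lesssim\eps^2t^{-3/4}Y$ as long as $Y\le4\eps^2$.
Hence $Y\le2\eps^2$ on $[0,1]$, and
\begin{equation}\label{unit}
\sup_{0\le t\le1}\big(\|u(t)\|_{H^2}+\|\J u(t)\|_{L^2}\big)\lesssim\eps,
\qquad B(1)\lesssim\|f(1)\|_{H^1}\lesssim\eps .
\end{equation}

Assume that $u$ exists on $[0,T]$ and that $B(t)\le\eps^{2/3}$ on $[1,T]$. By
\eqref{mN}, $m(u)\lesssim\eps^{4/3}t^{-1}$. So \eqref{lam} gives
$\|\Lambda u\|_{L^2}\lesssim\eps t^\eps$ for small $\eps$. Then \eqref{V} and
\eqref{mN} give $\|g'\|_{L^2}=\|G\|_{L^2}\lesssim\eps$, and Proposition
\ref{prop:ode} gives
\begin{equation}\label{Rbound}
\|R(t)\|_{\E_t}+\|f(t)-\gamma(t)\|_{\E_t}\lesssim\eps .
\end{equation}
Since $\int u\,dx$ is conserved, $|g(t,0)|=|g(1,0)|\lesssim\eps$. With the
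bound for $g'$, this shows that
\begin{equation}\label{low}
|f(t,\xi)|\lesssim\eps\qquad\text{for }|\xi|\le t^{-\frac15}.
\end{equation}
For $\xi\ge t^{-1/5}$, \eqref{mod} yields
\begin{equation}\label{high}
|f(t,\xi)|\le|f(t_\xi,\xi)|+|f-\gamma|(t_\xi,\xi)+|f-\gamma|(t,\xi)
+\int_{t_\xi}^t|R(s,\xi)|\frac{ds}s .
\end{equation}
The first term on the right is $O(\eps)$ by \eqref{unit} or \eqref{low}. So
are the others by \eqref{Rbound}, which contains the bound
$|R(s,\xi)|\lesssim\eps(s\xi^5)^{-3/20}$. As $|f|$ is even in $\xi$, we
conclude that $B(t)\lesssim\eps$. For $\xi\ge1$ we have $t_\xi=1$. Taking the
norm of \eqref{high} in $L^2((1,\infty),\xi^3d\xi)$ and using \eqref{unit},
\eqref{Rbound}, and \eqref{mono}, we get
\[
\|\xi^{\frac32}f(t)\|_{L^2(1,\infty)}
\lesssim\eps+\eps\int_1^ts^{-\frac3{20}}\frac{ds}s\lesssim\eps .
\]
Thus \eqref{global} holds on $[1,T]$ with a constant independent of $T$. For
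small $\eps$, it improves the assumption on $B$ and keeps
$\|u\|_{H^{3/4}}\le\frac12$. By continuity, $u$ exists for all $t\ge0$ and
satisfies \eqref{global}. Negative times follow by symmetry.

A general $u_0$ is the limit in $H^{2,1}$ of real Schwartz data of norm at
most $\eps$. Applying Proposition \ref{prop:lwp} on successive intervals of
length $\tau$, we see that the corresponding solutions converge in
$C([-T,T];H^2)$ for every $T$. The bounds \eqref{global} and \eqref{unit}
pass to the limit $u$ by lower semicontinuity, so $u$ is admissible.
Proposition \ref{prop:adm} gives the continuity and uniqueness asserted in
Theorem \ref{thm}, and Proposition \ref{prop:ode} gives \eqref{Rbound} for
$u$.

\subsection*{Pointwise decay and the decaying region}
Since $B(t)\lesssim\eps$, Lemma \ref{lem:disp} gives \eqref{decay}. Part (i)
follows from Lemma \ref{lem:ell} and \eqref{H} for $y\ge\frac12$, and from
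\eqref{decay} for $0<y<\frac12$.

\subsection*{The self-similar region}
For $t'\ge t\ge1$, let $w:=\frac15\int_t^{t'}V(s)\frac{ds}s$. By \eqref{V}
and \eqref{global}, we have $\|V(s)\|_{L^2}\lesssim\eps s^{-5\rho}$ and
\[
\|w\|_{L^2}\lesssim\eps t^{-5\rho},\qquad w'=U(t')-U(t),\qquad
w^{(5)}=G(t')-G(t)-yw' .
\]
Let $I=\{|y|\le Kt^{4\rho}\}$ and $\delta=ct^{-\rho}$, where $0<c\le1$.
Sobolev's inequality, rescaled to subintervals of $I$ of length comparable to
$\delta$, gives
\begin{align*}
\delta\|w'\|_{L^2(I)}+\sum_{j=1}^4\delta^{j+\frac12}\|w^{(j)}\|_{L^\infty(I)}
&\lesssim\|w\|_{L^2(I)}+\delta^5\|w^{(5)}\|_{L^2(I)}\\
&\lesssim\eps t^{-5\rho}+Kc^4\,\delta\|w'\|_{L^2(I)} .
\end{align*}
For small $c=c(K)$, the last term is absorbed on the left. Therefore, for
$0\le k\le3$,
\[
\|U(t')-U(t)\|_{L^2(I)}\lesssim_K\eps t^{-4\rho},\qquad
\|\dy^k(U(t')-U(t))\|_{L^\infty(I)}\lesssim_K\eps t^{-(\frac72-k)\rho}.
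\]
So $U(t)$ converges in $C^3_{\rm loc}(\R)$ to a function $Q$, and
$|Q|\lesssim\eps$ by \eqref{decay}. Letting $t'\to\infty$ and returning to
the variable $x$ gives the two bounds in (ii). Since
$U''''+yU+5N(U)=V\to0$ in $L^2$, the limit solves $Q''''+yQ+5N(Q)=0$ in the
sense of distributions, and hence classically.

\subsection*{The oscillatory region}
Put $R_1(t,\xi):=\int_t^\infty|R(s,\xi)|\frac{ds}s$. Minkowski's inequality,
\eqref{mono}, and \eqref{Rbound} give $\|R_1(t)\|_{\E_t}\lesssim\eps$. By
\eqref{mod}, for each $\xi>0$ the limit
$\mu(\xi):=\lim_{t\to\infty}|\gamma(t,\xi)|\lesssim\eps$ exists, and
$\big||\gamma|-\mu\big|\le R_1$. By \eqref{ode}, the function
$\Gamma:=\gamma\,e^{\frac34i\alpha\mu^2\log(t\xi^5)}$ satisfies
\[
|t\dt\Gamma|\lesssim|R|+\eps^2R_1 .
\]
Integrating in the same way, we find that $\Gamma(t,\xi)$ has a limit
$W(\xi)$, with $|W|=\mu$ and
\begin{equation}\label{gW}
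\|\gamma(t)-W_t\|_{\E_t}=\|\Gamma(t)-W\|_{\E_t}\lesssim\eps .
\end{equation}
We extend $W$ by $W(-\xi)=\overline{W(\xi)}$.

By \eqref{Rbound} and \eqref{gW}, $\|f(t)-W_t\|_{\E_t}\lesssim\eps$. This is
the estimate for $\err_\xi$ on $t^{1/5}\xi\ge1$. With \eqref{global},
\eqref{unit}, and Fatou's lemma, it also gives \eqref{extra}. Next, by
\eqref{avgU}, \eqref{dh}, and \eqref{gW}, the function
$e(\nu):=A(t,-\nu^4)-W_t(t^{-1/5}\nu)$ satisfies $\|e\|_\E\lesssim\eps$. By
\eqref{defA},
\[
t^{\frac15}|y|^{\frac38}|\err_x|\le|e(\nu)|\qquad\text{for }y=-\nu^4\le-1 .
\]
Since $|y|^{3/16}=\nu^{3/4}$ and $|dx|=4t^{1/5}\nu^3d\nu$, this is the
estimate for $\err_x$ on $y\le-1$. On the remaining ranges
$0<t^{1/5}\xi<1$ and $-1<y<0$, the trivial bounds $|\err_\xi|\lesssim\eps$
and $t^{1/5}|y|^{3/8}|\err_x|\lesssim\eps$ suffice.

Finally, either expansion determines $W$, even if it is assumed only in the
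smaller region used in \cite{O}. Indeed, every ray $x=-t\xi^4$ with $\xi>0$
eventually lies in that region. Let $W^*$ be another candidate, and put
$D(t):=W_t(\xi)-W^*_t(\xi)$. For almost every $\xi>0$, the frequency
expansion gives $D(t)\to0$, and the spatial expansion gives
\[
\Re\big(D(t)e^{i(\frac\pi4-\frac45t\xi^5)}\big)\to0 .
\]
In the latter case, we compare the times $t$ and $t+\frac{5\pi}8\xi^{-5}$ and
use $D'(t)=O(1/t)$ to get $D(t)\to0$ again. It follows that
$|W(\xi)|=|W^*(\xi)|$. Then $|D(t)|=|W(\xi)-W^*(\xi)|$ for all $t$, so
$W=W^*$ almost everywhere. This completes the proof of Theorem \ref{thm}.
\qed

\begin{thebibliography}{99}

\bibitem{CCT} M. Christ, J. Colliander, and T. Tao,
\emph{Asymptotics, frequency modulation, and low regularity ill-posedness for
canonical defocusing equations}, Amer. J. Math. \textbf{125} (2003).

\bibitem{DZ} P. Deift and X. Zhou,
\emph{A steepest descent method for oscillatory Riemann--Hilbert problems.
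Asymptotics for the MKdV equation}, Ann. of Math. \textbf{137} (1993).

\bibitem{GPR} P. Germain, F. Pusateri, and F. Rousset,
\emph{Asymptotic stability of solitons for mKdV}, Adv. Math. \textbf{299}
(2016); arXiv:1503.09143.

\bibitem{Gru} A. Gr\"unrock,
\emph{On the hierarchies of higher order mKdV and KdV equations}, Cent. Eur.
J. Math. \textbf{8} (2010); theorem numbering as in arXiv:0909.2971.

\bibitem{HG} B. Harrop-Griffiths,
\emph{Long time behavior of solutions to the mKdV}, Comm. Partial
Differential Equations \textbf{41} (2016); arXiv:1407.1406.

\bibitem{HN99} N. Hayashi and P. I. Naumkin,
\emph{Large time behavior of solutions for the modified Korteweg--de Vries
equation}, Internat. Math. Res. Notices (1999).

\bibitem{HN01} N. Hayashi and P. I. Naumkin,
\emph{On the modified Korteweg--de Vries equation}, Math. Phys. Anal. Geom.
\textbf{4} (2001).

\bibitem{HN16} N. Hayashi and P. I. Naumkin,
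\emph{Factorization technique for the modified Korteweg--de Vries equation},
SUT J. Math. \textbf{52} (2016).

\bibitem{HNs} N. Hayashi and P. I. Naumkin,
\emph{A simplified approach to obtaining a sharp asymptotics to the modified
Korteweg--de Vries equation for large time}, as cited in arXiv:2612.14452.

\bibitem{IT15} M. Ifrim and D. Tataru,
\emph{Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in
one space dimension}, Nonlinearity \textbf{28} (2015).

\bibitem{IT22} M. Ifrim and D. Tataru,
\emph{Testing by wave packets and modified scattering in nonlinear dispersive
pde's}, arXiv:2204.13285.

\bibitem{Kwo} S. Kwon,
\emph{Well-posedness and ill-posedness of the fifth order modified KdV
equation}, Electron. J. Differential Equations (2008); arXiv:0711.1060.

\bibitem{LCG} N. Liu, M. Chen, and B. Guo,
\emph{Long-time asymptotic behavior of the fifth-order modified KdV equation
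in low regularity spaces}, arXiv:1912.05342.

\bibitem{O} M. Okamoto,
\emph{Long-time behavior of solutions to the fifth-order modified KdV-type
equation}, arXiv:1709.02624.

\bibitem{O2} M. Okamoto,
\emph{Asymptotic behavior of solutions to a higher-order KdV-type equation
with critical nonlinearity}, arXiv:1805.12367.

\bibitem{Ste} E. M. Stein,
\emph{Singular integrals and differentiability properties of functions},
Princeton University Press, 1970.

\bibitem{WM} F. Wang and W.-X. Ma,
\emph{Long-time asymptotic behaviour for the fifth order modified
Korteweg--de Vries equation}, arXiv:1907.13243.

\bibitem{Wan} Y. Wang,
\emph{Global dynamics of the generalized fifth-order KdV equation with
critical nonlinearity}, arXiv:2006.03808.

\end{thebibliography}

\end{document}
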